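\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{conjnonumber}{Conjecture}

\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\onto}{\twoheadrightarrow}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{Free proalgebraic groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 14L17, 20G15}
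\keywords{Affine group schemes, free proalgebraic groups, embedding problems, Gasch\"utz lemma}

\begin{document}

\begin{abstract}
We characterize the free pro-$\CC$-group on a set of any cardinality, over any field, by the embedding problems that it solves. Wibmer's characterization requires characteristic zero and at least as many generators as the field has elements. Our proof combines a uniqueness theorem for proalgebraic groups with a Gasch\"utz lemma valid in every characteristic. A conjecture of Bell and Wibmer on lifting generators follows as a special case.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Galois group rarely comes with a distinguished set of generators. To prove that it is free, one therefore uses criteria that do not mention a basis. For profinite groups these are due to Iwasawa, Melnikov and Chatzidakis (\cite[Section 3.5]{RZ10}). They concern \emph{embedding problems} for a group $\Gamma$, that is, pairs of epimorphisms $(\alpha,\beta)$ as in
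\begin{equation}\label{eq: EP}
\xymatrix{
\Gamma \ar@{->>}^\beta[rd] \ar@{..>>}[d]\\
G \ar@{->>}^-\alpha[r] & H
}
\end{equation}
An epimorphism $\Gamma\onto G$ that completes the diagram is a \emph{solution}.

In differential Galois theory the role of profinite groups is taken by proalgebraic groups, i.e., affine group schemes over a field $k$. For a formation $\CC$ of algebraic groups, Wibmer \cite{Wib20} constructed the free pro-$\CC$-group $\Gamma^\CC(X)$ on a set $X$ and proved the following criterion. It was designed for Matzat's conjecture, which has since been proved by Feng and Wibmer \cite{FW22}.

\begin{theo}[{\cite[Theorem 3.42]{Wib20}}]\label{theo: Wibmer}
Suppose that $\operatorname{char}(k)=0$ and $\kappa\geq|k|$. A pro-$\CC$-group of rank $\kappa$ is free on a set of cardinality $\kappa$ if and only if it is saturated, i.e., it solves all pro-$\CC$-embedding problems with $\rank(H)<\kappa$ and $\rank(G)\leq\kappa$.
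\end{theo}

This says nothing in positive characteristic, and nothing about the free proalgebraic group on two, or on countably many, generators over $\mathbb{C}$. Neither hypothesis can simply be deleted, because free groups need not be saturated without them (\cite[Section 3.6]{Wib20}).

For finitely many generators the closest work is that of Bell and Wibmer \cite{BW26}, who take $k$ algebraically closed of characteristic zero. They extend Gasch\"utz's lemma \cite{Gas55} from finite to algebraic groups. When $k$ is in addition countable, they deduce a characterization of the free proalgebraic group on $d$ generators. With uncountable fields in view they propose the following conjecture, which they prove for countable $k$ and for $d=1$.

\begin{conjnonumber}[Bell, Wibmer]
Let $k$ be algebraically closed of characteristic zero and let $G\onto H$ be an epimorphism of proalgebraic groups with $\rank(H)<|k|$. If $G$ has a generating $d$-tuple, then every generating $d$-tuple of $H$ is the image of one.
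\end{conjnonumber}

In this article we characterize $\Gamma^\CC(X)$ for every field $k$, every formation $\CC$ and every set $X$. The characterization has two forms.

\subsection*{Counting generators}

The first form replaces the rank of $G$ by $d(G)$, the least cardinality of a generating subset of $G(\kb)$ that converges to $1$. Let $k^s$ be the separable closure of $k$. To a cardinal $\kappa$ we attach the infinite cardinal
\begin{equation}\label{eq: kappa star}
\kappa^*=\begin{cases}
\kappa & \text{if $\kappa$ is infinite,}\\
[k^s:k] & \text{if $\kappa$ is finite and $[k^s:k]$ is infinite,}\\
|k| & \text{if $\kappa$ and $[k^s:k]$ are finite.}
\end{cases}
\end{equation}

\begin{theo}[Theorem \ref{theo: main}]\label{theo: intro main}
Let $k$ be any field and $\kappa$ any cardinal, finite or infinite. A pro-$\CC$-group $\Gamma$ is free on a set of cardinality $\kappa$ if and only if $d(\Gamma)\leq\kappa$ and $\Gamma$ solves all pro-$\CC$-embedding problems with $\rank(H)<\kappa^*$ and $d(G)\leq\kappa$. It suffices to check this for algebraic $H$.
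\end{theo}

Under the hypotheses of Theorem \ref{theo: Wibmer} the conditions $d(G)\leq\kappa$ and $\rank(G)\leq\kappa$ are equivalent (by that theorem and \cite[Cor.~3.12]{Wib20}), so there the two statements agree. For the formation of all algebraic groups and $\kappa\geq1$, the bound $\kappa^*$ is optimal, except when $\kappa$ is finite and $k$ is algebraic over a finite field. In that case no bound is needed (Example \ref{ex: sharp}). For finite $\kappa$ we obtain the above conjecture, together with its extension to all fields.

\begin{theo}[Corollary \ref{cor: Gaschuetz}]\label{theo: intro Gaschuetz}
Let $G\onto H$ be an epimorphism of proalgebraic groups over any field, and let $d$ be an integer with $d(G)\leq d$ and $\rank(H)<d^*$. Then every generating $d$-tuple of $H$ lifts to a generating $d$-tuple of $G$.
\end{theo}

\subsection*{Counting solutions}

The second form involves only embedding problems in which $G$ is algebraic. If the kernel $K$ of $\alpha$ is almost minimal, then all maximal independent families of solutions have the same cardinality, which we call the \emph{multiplicity} of the embedding problem. For a saturated group all multiplicities of $\CC$-embedding problems are equal. For a free group they depend on $K$, through
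\begin{equation}\label{eq: c}
c(K)=\begin{cases}
1 & \text{if $K$ is finite,}\\
[k^s:k] & \text{if $K(\kb)$ is infinite and unipotent,}\\
|k| & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theo}[Theorem \ref{theo: main}]\label{theo: intro numerical}
Let $k$ and $\kappa$ be arbitrary. A pro-$\CC$-group is free on a set of cardinality $\kappa$ if and only if its solvable $\CC$-embedding problems are exactly those with $d(G)\leq\kappa$, and the multiplicity of each $\CC$-embedding problem with almost minimal kernel $K$ is finite or equal to $\kappa\cdot c(K)$.
\end{theo}

The coexistence of different infinite multiplicities is what obstructs the back and forth argument of \cite{Wib20}: a transfinite construction may use up the solutions of some embedding problem in one group before it does so in the other. We avoid this by adjoining \emph{all} solutions of a minimal embedding problem at each step. This device is modelled on Shelah's proof of the uniqueness of prime models \cite{She72}. For profinite groups, a description by successive layers and multiplicities is given by Haran \cite{Har25}. Independent solutions were used in \cite{BHH10} and \cite{Wib20}.

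The article is organized as follows. Multiplicities are introduced in Section 2. In Section 3 we prove that two groups with the same multiplicities are isomorphic, provided they are generated by points. Section 4 contains the Gasch\"utz lemma for algebraic groups over an arbitrary field and the computation of the multiplicities of $\Gamma^\CC(X)$. These results are combined in Section 5.

\section{Generators and multiplicities}

This section sets up the two invariants that enter our characterization.

\subsection{Preliminaries and notation}

We use the terminology of \cite{Wib20}. The field $k$ is arbitrary, $\kb$ is its algebraic closure and $\Sigma=\operatorname{Aut}(\kb/k)$. We call $k$ \emph{locally finite} if it is algebraic over a finite field. Algebraic groups are affine and need not be reduced. A morphism $G\to H$ of proalgebraic groups is an \emph{epimorphism} if $k[H]\to k[G]$ is injective. The \emph{rank} of $G$ is $\dim_k k[G]$ if $G$ is not algebraic, and it is $0$ or $1$ if $G$ is algebraic. It does not increase on passing to closed subgroups or quotients, and a product of infinitely many, say $\lambda$, non-trivial algebraic groups has rank $\lambda$ (\cite[Section 3.1]{Wib20}).

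A \emph{formation} $\CC$ is a class of algebraic groups closed under quotients and subdirect products. A \emph{pro-$\CC$-group} is a proalgebraic group whose algebraic quotients lie in $\CC$. We call \eqref{eq: EP} a \emph{$\CC$-embedding problem} if $G\in\CC$ and a \emph{pro-$\CC$-embedding problem} if $G$ is a pro-$\CC$-group.

For $S\subseteq G(\kb)$, the smallest closed subgroup whose $\kb$-points contain $S$ is denoted by $\langle S\rangle$. A map $X\to G(\kb)$ \emph{converges to $1$} if, in each algebraic quotient of $G$, almost all $x\in X$ have trivial image. The free pro-$\CC$-group $\Gamma^\CC(X)$ comes with a map $\iota\colon X\to\Gamma^\CC(X)(\kb)$. For each pro-$\CC$-group $G$, composition with $\iota$ is a bijection from the epimorphisms $\Gamma^\CC(X)\onto G$ to the maps $X\to G(\kb)$ that converge to $1$ and whose image generates $G$ (\cite[Theorem 2.17]{Wib20}).

A non-trivial algebraic normal closed subgroup $K$ of $G$ is \emph{almost minimal} if the normal closed subgroups of $G$ properly contained in $K$ are trivial (for $K$ finite) or finite (for $K$ infinite). We will use three standard facts.
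\begin{itemize}
\item[(F1)] The Hopf subalgebras of $k[\Gamma]$ are the $k[\Gamma/N]$ with $N$ closed and normal. Any two of them satisfy $BD=B\otimes_{B\cap D}D$ (\cite[proof of Lemma 3.34]{Wib20}). So morphisms of Hopf algebras $B\to A'$ and $D\to A'$ that agree on $B\cap D$ glue to a morphism $BD\to A'$. It is injective if both are injective and their images meet in the image of $B\cap D$.
\item[(F2)] An epimorphism $G\onto H$ with algebraic kernel is an isomorphism or a finite composition of epimorphisms with almost minimal kernel. It has the form $G_1\times_{H_1}H\to H$, for epimorphisms $G_1\onto H_1$ and $H\onto H_1$ with $G_1$ algebraic (\cite[Lemmas 3.31 and 3.34]{Wib20}). Such a base change affects neither the kernel nor its almost minimality.
\item[(F3)] If $\phi$ is a morphism to an algebraic group and $(N_i)$ is a downward directed family of closed subgroups of its source, then $\phi(\bigcap N_i)=\phi(N_i)$ for all sufficiently small $N_i$. Indeed, the ideal of the left side is the union of the ideals of the $\phi(N_i)$, and it is finitely generated.
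\end{itemize}

\subsection{Generation by points}

\begin{defi}
For a proalgebraic group $G$, let $d(G)$ be the least cardinality of a generating subset of $G(\kb)$ that converges to $1$. If there is no such subset, $d(G)$ is taken to exceed all cardinals. We say that $G$ is \emph{generated by points} if $P=\langle P(\kb)\rangle$ for every algebraic quotient $P$ of $G$.
\end{defi}

The number $d(G)$ does not increase under epimorphisms. If $d(G)\leq\kappa$ for some cardinal $\kappa$, then $G$ is generated by points. Over an imperfect field such a group may be non-reduced (\cite[Example 2.15]{Wib20}). The next lemma will allow us to ignore this.

\begin{lemma}\label{lemma: points}
Let $G$ be an algebraic group and $L$ a Zariski closed $\Sigma$-stable subgroup of $G(\kb)$. Then $L=\widetilde L(\kb)$ for a closed subgroup $\widetilde L$ of $G$. If $G$ is generated by points and $L$ is normal, then $\widetilde L$ can be chosen normal.
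\end{lemma}
\begin{proof}
By Galois descent, the radical ideal $\mathfrak a\subseteq\kb[G]$ of $L$ is generated by finitely many $f_i\in k^{1/q}\otimes_k k[G]$, where $q$ is a power of the characteristic exponent. The $q$-th powers of the elements of $\mathfrak a$ generate a Hopf ideal with zero set $L$. This ideal is generated by the $f_i^q\in k[G]$, so it defines a closed subgroup $\widetilde L$ of $G$. It is stable under each automorphism of $\kb[G]$ that preserves $\mathfrak a$. Hence, if $L$ is normal, the normalizer of $\widetilde L$ is a closed subgroup containing all $\kb$-points of $G$.
\end{proof}

In particular, $\langle S\rangle(\kb)$ is the Zariski closure of the abstract group generated by the $\Sigma$-conjugates of the elements of $S$.

\subsection{The multiplicity of an embedding problem}

Consider an embedding problem \eqref{eq: EP} whose kernel $K=\ker(\alpha)$ is almost minimal. We call an algebraic group \emph{negligible} if it is trivial (for $K$ finite) or finite (for $K$ infinite). For a set $I$, let $G^{(I)}$ be the fibre product over $H$ of copies of $G$ indexed by $I$. The kernel of $G^{(I)}\onto H$ is $K^I$. A family $(\phi_i)_{i\in I}$ of solutions defines a morphism $\phi_I\colon\Gamma\to G^{(I)}$.

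\begin{defi}
Let $N\subseteq\ker(\beta)$ be a normal closed subgroup of $\Gamma$. A family $(\phi_i)_{i\in I}$ of solutions is \emph{$N$-independent} if $\phi_I(N)=K^I$. It is \emph{independent} if it is $\ker(\beta)$-independent, i.e., if $\phi_I$ is an epimorphism.
\end{defi}

This can be tested on finite subfamilies. Thus every $N$-independent family extends to a maximal one.

\begin{lemma}\label{lemma: basis}
An $N$-independent family $(\phi_i)_{i\in I}$ is maximal if and only if every solution maps $M=N\cap\bigcap_{i\in I}\ker(\phi_i)$ onto a negligible group. All maximal $N$-independent families have the same cardinality.
\end{lemma}
\begin{proof}
A solution $\psi$ can be added to the family if and only if $\psi(M)=K$. Since $\psi(M)$ is normal in $G$, the first claim follows.

Let $(\phi_i)_{i\in I}$ be maximal and let $(\psi_j)_{j\in J}$ be $N$-independent. For finite $I_0\subseteq I$ put $M_{I_0}=N\cap\bigcap_{i\in I_0}\ker(\phi_i)$, and let $J(I_0)$ be the set of $j$ for which $\psi_j(M_{I_0})$ is negligible. By (F3), $J$ is the directed union of the $J(I_0)$. For finite $J_0\subseteq J(I_0)$, the group $\psi_{J_0}(M_{I_0})$ is negligible and $K^{J_0}/\psi_{J_0}(M_{I_0})$ is a quotient of $N/M_{I_0}\simeq K^{I_0}$. Comparing orders or dimensions gives $|J_0|\leq|I_0|$. So $|J(I_0)|\leq|I_0|$, and hence $|J|\leq|I|$.
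\end{proof}

\begin{defi}
The cardinality in Lemma \ref{lemma: basis} is denoted by $m_N(\alpha,\beta)$. The \emph{multiplicity} of $(\alpha,\beta)$ is $m(\alpha,\beta)=m_{\ker(\beta)}(\alpha,\beta)$.
\end{defi}

For every set $I$ we thus have
\begin{equation}\label{eq: m and solvability}
m(\alpha,\beta)\geq|I|\quad\Longleftrightarrow\quad (G^{(I)}\onto H,\ \beta)\text{ is solvable.}
\end{equation}

\section{Uniqueness of groups with given multiplicities}

The aim of this section is Theorem \ref{theo: uniqueness}, which takes the place of the uniqueness of saturated groups in \cite{Wib20}.

\begin{defi}
Two proalgebraic groups $\Gamma$ and $\Gamma'$ are \emph{similar} if $m(\alpha,\beta)=m(\alpha,\beta')$ for every epimorphism $\alpha\colon G\onto H$ of algebraic groups with almost minimal kernel and all epimorphisms $\beta\colon\Gamma\onto H$ and $\beta'\colon\Gamma'\onto H$.
\end{defi}

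A group need not be similar to itself.

\begin{theo}\label{theo: uniqueness}
Let $\Gamma$ and $\Gamma'$ be similar and generated by points. Let $\mu$ be an infinite cardinal such that each of the multiplicities in the above definition is finite or at least $\mu$. Then, for all epimorphisms $\beta_0\colon\Gamma\onto H_0$ and $\beta_0'\colon\Gamma'\onto H_0$ with $\rank(H_0)<\mu$, there is an isomorphism $\theta\colon\Gamma\to\Gamma'$ with $\beta_0'\theta=\beta_0$. In particular, $\Gamma\simeq\Gamma'$.
\end{theo}

The choice $\mu=\aleph_0$ is always allowed. For the rest of this section, $\Gamma$, $\Gamma'$ and $\mu$ are as in the theorem.

\subsection{Embedding problems with a base of small rank}

\begin{lemma}\label{lemma: small base}
Let $\alpha\colon G\onto H$, $\beta\colon\Gamma\onto H$ and $\beta'\colon\Gamma'\onto H$ be epimorphisms, with $\rank(H)<\mu$ and $K=\ker(\alpha)$ algebraic.
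\begin{enumerate}
\item If $K$ is almost minimal, then $m(\alpha,\beta)=m(\alpha,\beta')$.
\item The problem $(\alpha,\beta)$ is solvable if and only if $(\alpha,\beta')$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from (i) by decomposing $\alpha$ as in (F2) and solving one step at a time. The intermediate groups all have rank less than $\mu$.

For (i), write $\alpha$ as the base change of $\alpha_1\colon G_1\onto H_1$ with $G_1$ algebraic, and let $\beta_1\colon\Gamma\onto H_1$ be induced by $\beta$. Consider an intermediate quotient $H\onto H_2\onto H_1$ and put $N=\ker(\Gamma\onto H_2)$. Independent families of solutions of $(G_1\times_{H_1}H_2\onto H_2,\ \Gamma\onto H_2)$ correspond to $N$-independent families of solutions of $(\alpha_1,\beta_1)$. So this problem has multiplicity $m(H_2):=m_N(\alpha_1,\beta_1)$. Define $m'(H_2)$ in the same way for $\Gamma'$. We know that $m(H_2)=m'(H_2)$ for algebraic $H_2$, and we need this for $H_2=H$.

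Fix a maximal independent family $(\phi_i)_{i\in I}$ of solutions of $(\alpha_1,\beta_1)$. Choose $J\subseteq I$ maximal such that $(\phi_j)_{j\in J}$ is $N$-independent, and put $M=N\cap\bigcap_{j\in J}\ker(\phi_j)$. Then $\phi_i(M)$ is negligible for all $i\in I$. Given any solution $\psi$, Lemma \ref{lemma: basis} and (F3) provide a finite $I_0\subseteq I$ such that $\psi(M\cap\ker(\phi_{I_0}))$ is negligible. As $\phi_{I_0}(M)$ is negligible, so is $\psi(M)$. Therefore $m(H_2)=|J|$ by Lemma \ref{lemma: basis}.

Suppose that $I$ is finite. Then $m(H_2)$ depends only on $\phi_I(N)$. By (F3), $m(H)=m(H_2)$ for all sufficiently large algebraic $H_2$. Since $m'(H_1)=|I|$, the same is true for $m'$, and so $m(H)=m'(H)$.

Suppose that $I$ is infinite, so that $|I|\geq\mu>\rank(H)$, and take $H_2=H$. The group $\prod_{i\in I}K/\phi_i(M)$ has rank $|I|$ and is a quotient of $\ker(\beta_1)/M$. The latter embeds into $H\times G_1^J$. This forces $|J|=|I|$. Thus $m(H)=|I|$, and likewise $m'(H)=|I|$.
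\end{proof}

\subsection{Construction of the isomorphism}

We regard $A_0=k[H_0]$ as a Hopf subalgebra of both $A=k[\Gamma]$ and $A'=k[\Gamma']$. In this subsection, a \emph{subalgebra} is a Hopf subalgebra containing $A_0$, and an \emph{embedding} is an injective morphism of Hopf algebras that is the identity on $A_0$. A subalgebra $B$ is \emph{small} if $\spec(B)\onto H_0$ has algebraic kernel. By (F2), this means that $B$ is finitely generated over $A_0$. Subalgebras of small subalgebras are small, and every subalgebra is the directed union of its small subalgebras. Lemma \ref{lemma: small base} (ii) says:
\begin{itemize}
\item[(E)] If $C\subseteq B\subseteq A$ are small, every embedding $C\to A'$ extends to an embedding $B\to A'$. The same holds with $A$ and $A'$ interchanged.
\end{itemize}

Let $D\subseteq A$ and $D'\subseteq A'$ be subalgebras. We call a bijective embedding $f\colon D\to D'$ \emph{good} if
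\[
j(B)\cap D'=f(B\cap D)
\]
for every small $B\subseteq A$ and every embedding $j\colon B\to A'$ that agrees with $f$ on $B\cap D$, and if $f^{-1}$ has the analogous property. By (F1), $j$ and $f$ then glue to an embedding $BD\to A'$.

\begin{proof}[Proof of Theorem \ref{theo: uniqueness}]
The identity of $A_0$ is good. The union of a chain of good isomorphisms is good, because $B\cap D$ and $j(B)\cap D'$ are small. So there is a maximal good isomorphism $f\colon D\to D'$. Write $D=k[\Gamma/N]$ and $D'=k[\Gamma'/N']$.

For small $B\subseteq A$, the restriction of $f$ to $B\cap D$ extends to an embedding $j\colon B\to A'$. As $f$ is good, $j$ identifies the image of $N$ in $\spec(B)$ with the image of $N'$ in $\spec(j(B))$. By symmetry, the same groups occur as such images of $N$ and of $N'$. In particular, $N=1$ if and only if $N'=1$, and then we are done. We assume $N\neq1$ and construct a proper good extension of $f$.

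\medskip

\emph{Step 1: A minimal embedding problem.} Choose a small $B\subseteq A$ such that the image $K$ of $N$ in $G=\spec(B)$ is non-trivial and of least possible dimension. If this dimension is zero, choose $K$ of least possible order. Passing to quotients of $G$ shows that $K$ is almost minimal. Moreover:
\begin{itemize}
\item[($*$)] If $K$ is infinite, then $N$ and $N'$ have connected image in every algebraic quotient of $\Gamma$ and $\Gamma'$ respectively.
\end{itemize}
Indeed, a disconnected image would, after division by its identity component, give a non-trivial finite image in the spectrum of a small subalgebra.

Put $C=B\cap D$ and $H=\spec(C)=G/K$. Let $\alpha\colon G\onto H$ and $\beta\colon\Gamma\onto H$ be the projections, and let $\beta'\colon\Gamma'\onto H$ be dual to $f|_C$. Let $D_1$ be the subalgebra generated by $D$ and all $\psi^*(B)$, where $\psi$ runs through the solutions of $(\alpha,\beta)$. Define $D_1'$ in the same way from $D'$ and $(\alpha,\beta')$. Since $B\subseteq D_1$, we have $D_1\neq D$.

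\medskip

\emph{Step 2: If $B_1\subseteq A$ is small and an embedding $j\colon B_1\to A'$ agrees with $f$ on $B_1\cap D$, then $j(B_1\cap D_1)\subseteq D_1'$.} There are solutions $\psi_1,\ldots,\psi_n$ and a small $C_1$ with $C\subseteq C_1\subseteq D$, such that $B_1\cap D_1$ lies in $B_2=C_1\psi_1^*(B)\cdots\psi_n^*(B)$. Glue $j$ and $f$, restrict to $B_1C_1$, and use (E) to extend the result to an embedding $j_1\colon B_1B_2\to A'$. Each $j_1\psi_l^*$ agrees with $f$ on $C$ and so is dual to a solution of $(\alpha,\beta')$. Hence $j_1(B_2)\subseteq D_1'$, as claimed.

Since $f$ is good, $j^{-1}$ agrees with $f^{-1}$ on $j(B_1)\cap D'$. The same argument applies to it, so $j(B_1\cap D_1)=j(B_1)\cap D_1'$. Consequently every isomorphism $D_1\to D_1'$ extending $f$ is good. It remains to find one.

\medskip

\emph{Step 3: Matching independent solutions.} Let $(\phi_i)_{i\in I}$ be a maximal $N$-independent family of solutions of $(\alpha,\beta)$. It is in particular independent. By Lemma \ref{lemma: small base} (i), the problem $(\alpha,\beta')$ has an independent family $(\psi_i)_{i\in I}$ of solutions. For finite $J\subseteq I$, the small subalgebra $\phi_J^*(k[G^{(J)}])$ meets $D$ in $C$, and the embedding $\psi_J^*(\phi_J^*)^{-1}$ agrees with $f$ on $C$. So its image meets $D'$ in $f(C)$, which means that $\psi_J(N')=K^J$. Thus $m_{N'}(\alpha,\beta')\geq m_N(\alpha,\beta)$, and equality holds by symmetry.

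We can therefore choose a maximal $N'$-independent family $(\phi_i')_{i\in I}$ of solutions of $(\alpha,\beta')$ with the same index set. By (F1), $f$ extends to an isomorphism
\[
f_0\colon D_0=D\cdot\phi_I^*(k[G^{(I)}])\longrightarrow D_0'=D'\cdot(\phi_I')^*(k[G^{(I)}]).
\]
Here $D_0=k[\Gamma/M]$ with $M=N\cap\bigcap_{i\in I}\ker(\phi_i)$. If $K$ is finite, Lemma \ref{lemma: basis} gives $D_1=D_0$ and $D_1'=D_0'$, and $f_0$ is the required extension. From now on let $K$ be infinite.

\medskip

\emph{Step 4: If $D_0\subseteq E\subseteq D_1$, then every embedding $g\colon E\to D_1'$ extending $f$ extends to an embedding $D_1\to D_1'$.} By Zorn's lemma it is enough to extend $g$ to $EB_1$ for a small $B_1\subseteq D_1$. Extend $g|_{B_1\cap E}$ to an embedding $j\colon B_1\to A'$. Its image lies in $D_1'$ by Step 2. By (F1), $g$ and $j$ glue to a morphism $EB_1\to D_1'$. To see that it is injective, we show that the induced morphism $\Gamma'\to P$ is an epimorphism for each algebraic quotient $P$ of $\spec(EB_1)$.

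Let $Q$ be the image of $\Gamma'$ in $P$. The group $P$ is also a quotient of $\Gamma$; let $Z$ be the image of $M$ in it. Then $k[P/Z]\subseteq D_0$, and $g$ is injective on $D_0$. So $Q\to P/Z$ is an epimorphism. Now $k[P]\subseteq D\psi_1^*(B)\cdots\psi_n^*(B)$ for some solutions $\psi_l$ of $(\alpha,\beta)$, and each $\psi_l(M)$ is finite by Lemma \ref{lemma: basis}. Hence $Z$ is finite and $\dim(Q)=\dim(P)$. By ($*$) we have $Z\subseteq P^o$. Thus $Q(\kb)\supseteq P^o(\kb)\supseteq Z(\kb)$, and so $Q(\kb)=P(\kb)$. As $\Gamma$ is generated by points, $Q=P$.

\medskip

By Step 4, $f_0$ extends to an embedding $g\colon D_1\to D_1'$. By Step 4 with the two groups interchanged, $g^{-1}\colon g(D_1)\to D_1$ extends to an embedding $D_1'\to D_1$. As $g^{-1}$ is already surjective, $g(D_1)=D_1'$. So $g$ is good by Step 2, contrary to the maximality of $f$.
\end{proof}

\section{Embedding problems for free pro-$\CC$-groups}

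We now determine the solvable $\CC$-embedding problems for $\Gamma^\CC(X)$ and their infinite multiplicities. As in \cite{BW26}, we reduce to a few types of kernel.

\emph{In Subsections \ref{subsec: finite}--\ref{subsec: reductive} the field $k$ is perfect}, and we use the language of \cite{Bor91}. Algebraic groups are smooth and are identified with their $\kb$-points. A \emph{$k$-subgroup} is a Zariski closed $\Sigma$-stable subgroup. We fix such a group $G$ over $k$ and a normal $k$-subgroup $K$, and we put $H=G/K$.

An \emph{$X$-family} in $G$ is a family $g=(g_x)_{x\in X}$ with $g_x=1$ for almost all $x$. If $\langle g\rangle K=G$, a \emph{modification} of $g$ is an $X$-family $g'$ with $g'_x\in Kg_x$ for all $x$. Any $n$ modifications form an $X$-family in $G^{(n)}$. A collection of modifications is \emph{independent} if, for all $n\geq1$, any $n$ of them generate $G^{(n)}$.

\subsection{Finite kernels}\label{subsec: finite}

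The first lemma is Gasch\"utz's counting argument; cf.\ \cite{Gas55} and \cite{BW26}.

\begin{lemma}\label{lemma: finite kernel}
If $K$ and $X$ are finite and $d(G)\leq|X|$, then every $X$-family $g$ with $\langle g\rangle K=G$ has a modification generating $G$.
\end{lemma}
\begin{proof}
The $k$-subgroups $L$ with $LK=G$ contain $G^o$, so they are finite in number. Each modification of $g$ generates one of them. Let $n(L,g)$ be the number that generate $L$. Then $\sum_{L'\subseteq L}n(L',g)=|K\cap L|^{|X|}$. By induction on $L$, the number $n(L,g)$ does not depend on $g$. Finally, $n(G,g)>0$ when $g$ generates $G$.
\end{proof}

\begin{lemma}\label{lemma: basic}
\begin{enumerate}
\item Let $\pi\colon G\to G'$ be a surjective homomorphism of abstract groups between algebraic groups, under which images and preimages of $k$-subgroups are $k$-subgroups. If $\ker(\pi)$ is finite and contained in $G^o$, then a subset $S$ generates $G$ if and only if $\pi(S)$ generates $G'$.
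\item Suppose that $\operatorname{char}(k)=p>0$ and $d(G)$ is finite. Then $G^o$ has no non-trivial commutative algebraic quotient of exponent $p$. If $k$ is locally finite, then $G$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $\pi(\langle S\rangle)=\langle\pi(S)\rangle$. A closed subgroup that maps onto $G'$ has finite index, so it contains $G^o$ and hence $\ker(\pi)$.

In (ii) the generators have finitely many conjugates under $\Sigma$. So $G$, and hence $G^o$, has a dense finitely generated abstract subgroup. Such a subgroup has finite image in a commutative group of exponent $p$, and it is itself finite if $k$ is locally finite.
\end{proof}

\subsection{Unipotent kernels}\label{subsec: unipotent}

Modules and submodules are defined over $k$, and a module is identified with its vector group of $\kb$-points. We call a $G$-module \emph{admissible} if it is simple over $k$ and, in positive characteristic, $G^o$ acts non-trivially on it.

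\begin{lemma}\label{lemma: submodule}
If $W$ is admissible, every $G$-stable $k$-subgroup $V$ of $W^n$ is a submodule.
\end{lemma}
\begin{proof}
This is clear in characteristic zero, so let $\operatorname{char}(k)=p>0$. The image of $G^o$ in $\Gl(W)$ is not unipotent, for otherwise its fixed space would be a non-zero proper submodule. So a maximal torus has a non-zero weight on $W$.

The additive polynomials over $k$ on $W^n$ form a module $\bigoplus_{e\geq0}L_e$, where $L_e$ consists of the $p^e$-th powers of linear forms. Since $k$ is perfect, $L_e$ is a sum of $n$ copies of a simple module, whose weights are $p^e$ times those of the dual of $W$. These simple modules are pairwise non-isomorphic. Hence the submodule of additive polynomials vanishing on $V$ is spanned by powers of linear forms.

A connected commutative group of exponent $p$ over a perfect field is a vector group (\cite[Appendix B.2]{CGP15}). Applied to $W^n/V$, this shows that $V$ is the zero set of the additive polynomials vanishing on it. So $V$ is linear.
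\end{proof}

For an admissible module $W$, let $\Delta=\operatorname{End}_G(W)$. This is a division algebra of finite dimension over $k$. Let $Z(G,W)$ be the set of maps $z\colon G\to W$ whose graph is a $k$-subgroup of $W\rtimes G$. In positive characteristic such a map need not be a morphism. Still, $Z(G,W)$ is a vector space over $\Delta$: the graph of $\delta_1z_1+\delta_2z_2$ is the image of the $k$-subgroup $\{(z_1(a),z_2(a),a)\mid a\in G\}$ of $W^2\rtimes G$ under a morphism of groups. We write $W^{\oplus X}$ for the space of $X$-families in $W$.

\begin{lemma}\label{lemma: cocycles}
Let $W$ be admissible and let $g$ be an $X$-family generating $G$. Then $Z(G,W)$ has finite dimension over $k$, and the evaluation map $\ev_g\colon Z(G,W)\to W^{\oplus X}$ is injective. For $w_1,\ldots,w_n\in W^{\oplus X}$, the $X$-family $(w_1,\ldots,w_n,g)$ generates $W^n\rtimes G$ if and only if the $w_i$ are $\Delta$-linearly independent modulo the image of $\ev_g$.
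\end{lemma}
\begin{proof}
The zero set of $z\in Z(G,W)$ is a $k$-subgroup, so $\ev_g$ is injective. Since $z$ commutes with $\Sigma$, the values $z(g_x)$ are rational over a finite extension of $k$ that does not depend on $z$. They vanish when $g_x=1$. So $\dim_kZ(G,W)$ is finite.

Let $L$ be the $k$-subgroup generated by $(w_1,\ldots,w_n,g)$. It maps onto $G$, so $L\cap W^n$ is a submodule by Lemma \ref{lemma: submodule}. Thus $L$ is proper if and only if $L\cap W^n$ is killed by a non-zero morphism $(\delta_1,\ldots,\delta_n)\colon W^n\to W$ of modules. This means that the corresponding image of $L$ in $W\rtimes G$ is a graph, i.e., that $\sum\delta_iw_i$ lies in the image of $\ev_g$.
\end{proof}

We call $K$ \emph{minimal connected} if it is minimal among the non-trivial connected normal $k$-subgroups of $G$. By considering its unipotent radical, we see that $K$ is then unipotent or reductive. In the unipotent case it is commutative and, in characteristic $p$, of exponent $p$. So it is a vector group, on which $H$ acts. We only need this action to be linear up to isogeny; cf.\ \cite{McN14}.

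\begin{lemma}\label{lemma: linearize}
Let $K$ be minimal connected and unipotent. In positive characteristic, assume that $G^o$ does not centralize $K$. Then there are an admissible $H$-module $W$ and an equivariant surjective morphism $\lambda\colon K\to W$ of groups over $k$ with finite kernel.
\end{lemma}
\begin{proof}
The additive functions in $k[K]$ form a non-zero, locally finite $H$-module. Let $W$ be the dual of a simple submodule. Evaluation is a non-zero equivariant morphism $\lambda\colon K\to W$. Its kernel is finite by minimality. If $G^o$ acts trivially on $W$, the connected group of commutators $(G^o,K)$ lies in $\ker(\lambda)$ and so is trivial. Hence $W$ is admissible, and $\lambda$ is surjective by Lemma \ref{lemma: submodule}.
\end{proof}

\begin{prop}\label{prop: unipotent}
Let $K$ be minimal connected and unipotent.
\begin{enumerate}
\item If $X$ is finite and $d(G)\leq|X|$, then every $X$-family $g$ with $\langle g\rangle K=G$ has a modification generating $G$.
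\item If $g$ is an $X$-family generating $G$ and $d(G^{(2)})$ is finite, then $g$ has a maximal independent collection of modifications that is finite or of cardinality $|X|\cdot[\kb:k]$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We may assume that $L=\langle g\rangle$ is proper. Then $L\cap K$ is a proper subgroup of $K$ and normal in $G$, so it is finite. In characteristic $p$, the group $G^o=L^oK$ does not centralize $K$, since otherwise $G^o/L^o$ would contradict Lemma \ref{lemma: basic} (ii). Let $\lambda\colon K\to W$ be as in Lemma \ref{lemma: linearize}. By Lemma \ref{lemma: submodule}, $\lambda(L\cap K)=0$. So
\[
\pi\colon G\to W\rtimes H,\qquad va\mapsto(\lambda(v),aK)\quad(v\in K,\ a\in L)
\]
is a well-defined surjective homomorphism over $H$, with kernel $\ker(\lambda)$. Its composition with the surjective morphism $K\rtimes L\to G$ is a morphism over $k$. Hence Lemma \ref{lemma: basic} (i) applies to $\pi$.

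By Lemma \ref{lemma: cocycles}, a generating $X$-family $h$ of $H$ therefore lifts to one of $G$ if and only if $\ev_h$ is not surjective, i.e., if and only if
\[
\dim_kZ(H,W)<\dim_kW^{\oplus X}.
\]
This condition does not involve $h$. It holds because $d(G)\leq|X|$.

(ii) We identify $K^n\rtimes G$ with $G^{(n+1)}$ by $(v_1,\ldots,v_n,a)\mapsto(a,v_1a,\ldots,v_na)$. Lemma \ref{lemma: basic} (ii), applied to $K\rtimes G$, shows that the hypothesis of Lemma \ref{lemma: linearize} holds. Let $v_1,\ldots,v_n$ be $X$-families in $K$. Apply Lemma \ref{lemma: basic} (i) to $K^n\rtimes G\to W^n\rtimes G$, and then Lemma \ref{lemma: cocycles}. We find that $g,v_1g,\ldots,v_ng$ are independent if and only if the $\lambda(v_i)$ are $\Delta$-linearly independent in $W^{\oplus X}/\ev_g(Z(G,W))$. So $g$ and a basis of this space give a maximal independent collection. If it is infinite, its cardinality is $\dim_kW^{\oplus X}=|X|\cdot[\kb:k]$.
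\end{proof}

\subsection{Reductive kernels}\label{subsec: reductive}

In this subsection $k$ is not locally finite. We write $[S]$ for the Zariski closure of the abstract group generated by $S$. Thus $[S]\subseteq\langle S\rangle$. For an element $a$ of an algebraic group, let $r(a)$ be the dimension of the maximal torus of $[a]$. If $a$ is a matrix, $r(a)$ is the torsion-free rank of the multiplicative group generated by its eigenvalues. The first two lemmas concern groups over $\kb$.

\begin{lemma}\label{lemma: torus}
Let $T\subseteq G$ be a torus and let $z\in G$ centralize $T$. There is a family $(t_i)_{i\in I}$ in $T$, with $|I|=|k|$, such that $[(t_{i_1}z,\ldots,t_{i_n}z)]\supseteq T^n$ for all distinct $i_1,\ldots,i_n\in I$.
\end{lemma}
\begin{proof}
Embed $G$ into a general linear group and identify $T$ with a power of $\Gm$. The group $\kb^\times$ has torsion-free rank $|k|$. So we can choose the coordinates of all the $t_i$ to be multiplicatively independent modulo the eigenvalues of $z$. Then $a=(t_{i_1},\ldots,t_{i_n},z)\in T^n\times[z]$ satisfies $r(a)=n\dim(T)+r(z)$, so $[a]\supseteq T^n\times1$. Now apply the multiplication homomorphism $T^n\times[z]\to G^n$.
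\end{proof}

Let $F$ be the free abstract group on $x_1,x_2$. The next lemma reduces density to a condition on a single element. The dimension count in its proof is familiar from the topological generation of simple groups; see, e.g., \cite{BGG20}.

\begin{lemma}\label{lemma: word}
Let $K$ be connected and reductive, and let $g_1,g_2\in G$. For $y=(y_1,y_2)\in K^2$ define $\rho_y\colon F\to G$ by $\rho_y(x_i)=y_ig_i$. There are $u\in F$ and a dense open $Y\subseteq K^2$ such that $[\rho_y(F)]\supseteq K$ for every $y\in Y$ at which $r(\rho_y(u))$ takes its maximum over $K^2$.
\end{lemma}
\begin{proof}
We may assume that $G=K[g_1,g_2]$, so that $[\rho_y(F)]K=G$ for all $y$. Fix a maximal torus $T$ of $K$. Since $G=KN_G(T)$, we may also assume that $g_1,g_2\in N_G(T)$. Then $F$ acts on $T$, via $\rho_1$, through a finite quotient $\Pi=F/F_0$.

We first choose $u$. Write $T$ additively for the moment. For $y\in T^2$ we have $\rho_y(u)\rho_1(u)^{-1}=\partial_1(u)y_1+\partial_2(u)y_2$, where $\partial_i(u)\in\mathbb Z[\Pi]$ are the Fox derivatives. As $u$ runs through $F_0$, the pairs $(\partial_1(u),\partial_2(u))$ run through the kernel of
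\[
\mathbb Z[\Pi]^2\to\mathbb Z[\Pi],\qquad(a_1,a_2)\mapsto a_1(x_1-1)+a_2(x_2-1)
\]
(\cite[Section II.5]{Bro82}). By semisimplicity, the rational span of this kernel contains a copy of the left module $\mathbb Q[\Pi]$, which is a direct summand of $\mathbb Q[\Pi]^2$. So there are $u\in F_0$ and $b_1,b_2\in\mathbb Z[\Pi]$ such that $\partial_1(u)b_1+\partial_2(u)b_2$ is a positive integer. Taking $y=(b_1t,b_2t)$ with $t\in T$, we see that $\rho_y(u)$ takes every value in $T\rho_1(u)$. By Lemma \ref{lemma: torus}, $[\rho_y(u)]\supseteq T$ for some $y$. The image of $\rho_y(u)$ in $G/K$ does not depend on $y$. Therefore $r(\rho_y(u))$ is maximal if and only if $[\rho_y(u)]$ contains a maximal torus of $K$.

Next, only finitely many closed subgroups $L$ of $G$ satisfy $T\subseteq L$ and $LK=G$. Indeed, $L=(L\cap K)^oN_L(T)$ by the conjugacy of maximal tori. The first factor is generated by $T$ and some root subgroups (\cite[Prop.~13.20]{Bor91}). The second has dimension at least $\dim(T)+\dim(G/K)=\dim(N_G(T))$, so it lies between $N_G(T)^o$ and $N_G(T)$.

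Let $L\neq G$ be one of these subgroups. The pairs in $Kg_1\times Kg_2$ that lie in a $K$-conjugate of $L$ form the image of the conjugation map
\[
K\times(L\cap Kg_1)\times(L\cap Kg_2)\longrightarrow Kg_1\times Kg_2.
\]
This map is constant on the orbits of a free action of $L\cap K$. So its image has dimension at most $\dim(K)+\dim(L\cap K)<2\dim(K)$. Let $Y$ correspond to the complement of the closures of these finitely many images. If $y\in Y$ and $[\rho_y(F)]$ contains a maximal torus of $K$, then $[\rho_y(F)]=G$.
\end{proof}

To attain the maximum at a rational point we use the multiplicative version of N\'eron's specialization argument; cf.\ \cite[Section 11.1]{Ser97}.

\begin{lemma}\label{lemma: Neron}
Let $V$ be an irreducible variety, $\psi\colon V\to\Gl_\nu$ a morphism, and $\eta\colon U\to V$ a dominant morphism from an open subset $U$ of $\mathbb A^n$. Let $k_0\subseteq k$ be an infinite finitely generated field such that these data are defined over $\overline{k_0}$. Then $r\circ\psi$ takes its maximum over $V$ at $\eta(a)$
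\begin{enumerate}
\item for every $a\in U$ whose coordinates are algebraically independent over $k_0$, and
\item for some $a\in U\cap k_0^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=(s_1,\ldots,s_n)$ be indeterminates. Let $\varepsilon_1,\ldots,\varepsilon_\nu$ be the eigenvalues of $\psi(\eta(s))$, and let $r_0$ be the torsion-free rank of the group $\Lambda_0$ that they generate. For $y\in V$, the $\varepsilon_i^{\pm1}$ are integral over the local ring $\mathcal O_{V,y}\subseteq\kb(s)$. So evaluation at $y$ extends to them, and it sends the $\varepsilon_i$ to the eigenvalues of $\psi(y)$. Hence $r(\psi(y))\leq r_0$. Equality clearly holds at the points in (i).

For (ii), fix a prime $\ell\neq\operatorname{char}(k)$. Let $E$ be a finite separable extension of $k_0(s)$ containing the $\ell$-th roots of unity and a positive power of each $\varepsilon_i$. Let $\Lambda$ be the group of elements of $E^\times$ that have a positive power in $\Lambda_0$. It has torsion-free rank $r_0$. It consists of units of a normal domain of finite type over $\mathbb Z$, so it is finitely generated (\cite[Chapter 2, \S7]{Lan83}).

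Let $f_1,\ldots,f_t$ represent the non-trivial classes in $\Lambda/\Lambda^\ell$. Then $E(f_j^{1/\ell})$ has degree $\ell$ over $E$. Choose primitive elements $e$ of $E$ and $e_j$ of $E(f_j^{1/\ell})$ over $k_0(s)$. There is a non-zero $b\in k_0[s]$ such that, for $R=k_0[s,1/b]$, their minimal polynomials have coefficients in $R$, and moreover $\Lambda\subseteq R[e]$ and $e_j\in R[e,f_j^{1/\ell}]$. The field $k_0$ is Hilbertian (\cite[Theorem 13.4.2]{FJ08}). So there is $a\in U\cap k_0^n$ with $b(a)\neq0$ at which the minimal polynomials of the $e_j$ remain irreducible.

Extend $s\mapsto a$ to a $\overline{k_0}$-place $\varphi$ of $\overline{k_0(s)}$ with residue field $\overline{k_0}$. Comparing degrees shows that $\varphi(f_j^{1/\ell})\notin k_0(\varphi(e))$. In particular $\varphi(f_j^{1/\ell})\notin\varphi(\Lambda)$. As $\Lambda$ contains the $\ell$-th roots of unity, it follows that each $f\in\Lambda$ with $\varphi(f)=1$ has an $\ell$-th root in $\Lambda$. After multiplication by a root of unity, this root also maps to $1$. So the kernel of $\varphi|_\Lambda$ is finitely generated and $\ell$-divisible, and hence finite. Therefore $r(\psi(\eta(a)))=r_0$.
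\end{proof}

\begin{prop}\label{prop: reductive}
Let $K$ be non-trivial, connected and reductive, and suppose that $d(G)\leq|X|$. Then every $X$-family $g$ with $\langle g\rangle K=G$ has a modification generating $G$. If $k$ is uncountable, then $g$ has $|k|$ independent modifications.
\end{prop}
\begin{proof}
If $|X|=1$ and $k=\kb$, then $G$ is commutative, $K$ is a torus, and Lemma \ref{lemma: torus} applies. We exclude this case. By unirationality (\cite[Theorem 18.2]{Bor91}), there is a dominant $k$-morphism $\tau$ from an open subset of some $\mathbb A^l$ to $K$.

If $|X|\geq2$, let $g_1,g_2$ be the members of $g$ at two distinct indices and put $\eta(a,b)=(\tau(a),\tau(b))$. If $|X|=1$, choose $\sigma\in\Sigma$ and $\xi\in\kb$ with $\sigma(\xi)\neq\xi$, let $g_1$ be the only member of $g$, and put
\[
g_2=\sigma(g_1),\qquad\eta(a,b)=\big(\tau(a+\xi b),\ \tau(a+\sigma(\xi)b)\big).
\]
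In both cases $\eta$ is a dominant morphism from an open subset $U$ of $\mathbb A^{2l}$ to $K^2$. Let $v\in U\cap k^{2l}$ and write $\eta(v)=(y_1,y_2)$. Let $g^v$ be the modification obtained by replacing $g_1$ with $y_1g_1$ and, in the first case, $g_2$ with $y_2g_2$. In the second case $y_2g_2=\sigma(y_1g_1)$. So in both cases $\langle g^v\rangle\supseteq[y_1g_1,y_2g_2]$. The same holds in $G^{(n)}$ for $n$ such points $v$.

Apply Lemma \ref{lemma: word} to $K^n\subseteq G^{(n)}$ and the diagonal images of $g_1,g_2$, to obtain $u_n$ and $Y_n$. Then apply Lemma \ref{lemma: Neron} to $y\mapsto\rho_y(u_n)$ and to the restriction of $\eta^n$ to the preimage of $Y_n$. Call the finitely generated field chosen there $k_n$. For $n=1$, part (ii) gives $v$ with $\langle g^v\rangle\supseteq K$, and so $\langle g^v\rangle=G$.

If $k$ is uncountable, choose $|k|$ points $v_i\in k^{2l}$ whose coordinates, taken together, are algebraically independent over the compositum of the $k_n$. Any $n$ of them form a point of the preimage of $Y_n$. By part (i), the corresponding modifications generate a subgroup containing $K^n$, and hence generate $G^{(n)}$.
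\end{proof}

\subsection{The multiplicities of a free pro-$\CC$-group}

We return to group schemes over an arbitrary field $k$. For an algebraic group $G$, the group $G(\kb)$ is a smooth algebraic group over the perfect closure $k_*=\kb^\Sigma$. We have $|k_*|=|k|$ and $[\kb:k_*]=[k^s:k]$. If $G$ is generated by points, Lemma \ref{lemma: points} has two consequences. First, a subset generates $G$ if and only if it generates $G(\kb)$ over $k_*$. Second, if $K$ is an infinite almost minimal subgroup of $G$, then $K(\kb)$ is minimal connected. Indeed, for a non-trivial connected normal $k_*$-subgroup $L\subseteq K(\kb)$ of $G(\kb)$, the normal subgroup $\widetilde L\cap K$ is infinite and so equals $K$.

\begin{theo}\label{theo: free multiplicities}
Let $X$ be a set of cardinality $\kappa$ and let \eqref{eq: EP} be a $\CC$-embedding problem for $\Gamma^\CC(X)$ with kernel $K$.
\begin{enumerate}
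\item It is solvable if and only if $d(G)\leq\kappa$.
\item If $K$ is almost minimal and $m(\alpha,\beta)$ is infinite, then $m(\alpha,\beta)=\kappa\cdot c(K)$, with $c(K)$ as in \eqref{eq: c}.
\end{enumerate}
\end{theo}
\begin{proof}
(i) The condition is necessary. If it holds, then $G$ is generated by points, and we pass to $\kb$-points over $k_*$. Lift $\beta\iota$ to an $X$-family $g$ in $G$. Then $\langle g\rangle K=G$, and we need a modification generating $G$.

Let $X$ be infinite. As $G$ is algebraic, $d(G)$ is finite. So $G$ is generated by $\langle g\rangle$ and finitely many elements of $K$. We place these at indices $x$ with $g_x=1$.

For finite $X$ we use induction on $\dim(K)$. If $K$ is finite, Lemma \ref{lemma: finite kernel} applies. Otherwise $k$ is not locally finite, by Lemma \ref{lemma: basic} (ii), and $K$ contains a minimal connected subgroup $K_1$ of $G$. By induction, applied to $G/K_1$, we may assume that $\langle g\rangle K_1=G$. We conclude by Proposition \ref{prop: unipotent} (i) or Proposition \ref{prop: reductive}.

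(ii) All the $G^{(n)}$ are quotients of $\Gamma^\CC(X)$, so they are finitely generated and we can again pass to $\kb$-points. Let $g$ be the $X$-family given by one solution. Independent families of solutions then correspond to independent collections of modifications of $g$.

We first show that $m(\alpha,\beta)\geq\kappa$. We may assume that $\kappa$ is infinite. The group $G^{(2)}$ is generated by the diagonal and $S\times1$, for some finite $S\subseteq K$. Let $|I|=\kappa$ and choose distinct indices $x(i,s)\in X$, for $i\in I$ and $s\in S$, at which $g$ is trivial. Let $g^i$ be obtained from $g$ by placing $s$ at $x(i,s)$ for each $s\in S$. Any $n$ of the $g^i$ generate a subgroup of $G^{(n)}$ that contains the diagonal and the copy of $S$ in each factor. It therefore contains the image of each of the morphisms $G^{(2)}\to G^{(n)}$, $(a,b)\mapsto(b,\ldots,a,\ldots,b)$, and so it equals $G^{(n)}$.

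If $K$ is finite, then $g$ has finitely many modifications for finite $\kappa$, and at most $\kappa$ for infinite $\kappa$. So $m(\alpha,\beta)=\kappa$. If $K$ is infinite and unipotent, the claim follows from Proposition \ref{prop: unipotent} (ii) and Lemma \ref{lemma: basis}. In the remaining case $K$ is reductive and $k$ is not locally finite. There are at most $\kappa\cdot|k|$ modifications. Moreover $m(\alpha,\beta)\geq|k|$, by assumption if $k$ is countable and by Proposition \ref{prop: reductive} otherwise.
\end{proof}

For finite $\kappa$ and algebraically closed $k$ of characteristic zero, part (i) is the Gasch\"utz lemma of \cite{BW26}.

\section{The characterization of free pro-$\CC$-groups}

We can now prove the results stated in the introduction. Recall the cardinal $\kappa^*$ from \eqref{eq: kappa star}.

\begin{theo}\label{theo: main}
Let $k$ be a field, $\CC$ a formation and $\kappa$ a cardinal. For a pro-$\CC$-group $\Gamma$ the following are equivalent:
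\begin{enumerate}
\item $\Gamma$ is isomorphic to the free pro-$\CC$-group on a set of cardinality $\kappa$.
\item $d(\Gamma)\leq\kappa$, and every pro-$\CC$-embedding problem \eqref{eq: EP} with $d(G)\leq\kappa$ and $\rank(H)<\kappa^*$ is solvable.
\item $d(\Gamma)\leq\kappa$, and every pro-$\CC$-embedding problem \eqref{eq: EP} with $d(G)\leq\kappa$ and $H$ algebraic is solvable.
\item A $\CC$-embedding problem \eqref{eq: EP} is solvable if and only if $d(G)\leq\kappa$. If its kernel $K$ is almost minimal, its multiplicity is finite or equal to $\kappa\cdot c(K)$.
\end{enumerate}
If these hold and $\rank(H)<\kappa^*$, then any two epimorphisms $\Gamma\onto H$ differ by an automorphism of $\Gamma$.
\end{theo}
\begin{proof}
Let $\Phi=\Gamma^\CC(X)$ with $|X|=\kappa$. The implication (i)$\Rightarrow$(iv) is Theorem \ref{theo: free multiplicities}.

Let $\Gamma$ and $\Gamma'$ both satisfy (iv). Their algebraic quotients $G$ have $d(G)\leq\kappa$, so both are generated by points. Let $\alpha\colon G\onto H$ be an epimorphism of algebraic groups with almost minimal kernel $K$, and let $\beta$ be an epimorphism from $\Gamma$ or $\Gamma'$ onto $H$. By \eqref{eq: m and solvability}, for an integer $n\geq1$ we have $m(\alpha,\beta)\geq n$ if and only if $G^{(n)}\in\CC$ and $d(G^{(n)})\leq\kappa$. If this holds for all $n$, then $m(\alpha,\beta)=\kappa\cdot c(K)$. So the multiplicity depends only on $\alpha$, and $\Gamma$ and $\Gamma'$ are similar. Moreover, $\kappa\cdot c(K)\geq\kappa^*$ whenever the left side is infinite, because $[k^s:k]\leq|k|$ for infinite $k$. Thus Theorem \ref{theo: uniqueness} applies with $\mu=\kappa^*$. Taking $\Gamma'=\Phi$ gives (iv)$\Rightarrow$(i). Taking $\Gamma'=\Gamma$ gives the last assertion.

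For (i)$\Rightarrow$(ii), consider an embedding problem as in (ii). Since $d(G)\leq\kappa$, there is some epimorphism $\psi\colon\Gamma\onto G$. We have just seen that $\beta=\alpha\psi\theta$ for an automorphism $\theta$ of $\Gamma$. So $\psi\theta$ is a solution.

The implication (ii)$\Rightarrow$(iii) is trivial. Finally, assume (iii). Then $\Gamma$ is generated by points, and $\Phi$ also satisfies (iii). Let $\alpha$ be as above and let $I$ be a non-empty set. For both groups, \eqref{eq: m and solvability} shows that $m(\alpha,\beta)\geq|I|$ if and only if $G^{(I)}$ is a pro-$\CC$-group with $d(G^{(I)})\leq\kappa$. So $\Gamma$ and $\Phi$ are similar, and (i) follows from Theorem \ref{theo: uniqueness}.
\end{proof}

\begin{cor}\label{cor: Gaschuetz}
Let $\alpha\colon G\onto H$ be an epimorphism of proalgebraic groups, and let $d$ be an integer with $d(G)\leq d$ and $\rank(H)<d^*$. If $h_1,\ldots,h_d\in H(\kb)$ generate $H$, then there are generators $g_1,\ldots,g_d\in G(\kb)$ of $G$ with $\alpha(g_i)=h_i$.
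\end{cor}
\begin{proof}
Let $\CC$ be the formation of all algebraic groups and $X=\{1,\ldots,d\}$. The $h_i$ define an epimorphism $\beta\colon\Gamma^\CC(X)\onto H$. By Theorem \ref{theo: main}, $(\alpha,\beta)$ has a solution $\phi$. Take $g_i=\phi(\iota(i))$.
\end{proof}

For algebraically closed $k$ we have $d^*=|k|$, so this proves the conjecture of Bell and Wibmer. Over a countable field we obtain an analog of Iwasawa's theorem, which extends \cite[Cor.~3.43]{Wib20} to all characteristics and to finite sets.

\begin{cor}
Let $k$ be countable, $\kappa\leq\aleph_0$, and $\Gamma$ a pro-$\CC$-group with $\rank(\Gamma)\leq\aleph_0$. Then $\Gamma$ is free on a set of cardinality $\kappa$ if and only if its solvable $\CC$-embedding problems are exactly those with $d(G)\leq\kappa$.
\end{cor}
\begin{proof}
The condition is necessary by Theorem \ref{theo: free multiplicities}. If it holds, then by \eqref{eq: m and solvability} the multiplicities of $\Gamma$ and of the free group agree unless both are infinite. In that case both equal $\aleph_0$, by the bound on the rank and by Theorem \ref{theo: free multiplicities} (ii) respectively. So Theorem \ref{theo: uniqueness} applies.
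\end{proof}

\begin{rem}
For infinite $\kappa$ and algebraic $G$, the condition $d(G)\leq\kappa$ can be made explicit. In characteristic zero it always holds (\cite[Lemma 2.26]{Wib20}). In positive characteristic it holds if and only if $G$ is generated by points and $G(\kb)^o$ is trivial (for locally finite $k$) or generated by its tori (for all other $k$). Necessity follows from Lemma \ref{lemma: basic} (ii), since the quotient of $G(\kb)^o$ by the subgroup generated by its tori is connected and unipotent. Sufficiency follows from Lemma \ref{lemma: torus}, since finitely many tori suffice.
\end{rem}

We end with two examples which show that the conditions in Theorem \ref{theo: main} are sharp.

\begin{ex}\label{ex: sharp}
Let $\CC$ be the formation of all algebraic groups, $|X|=\kappa\geq1$ and $\Gamma=\Gamma^\CC(X)$. Suppose first that $\kappa$ is finite and $k$ is locally finite. Then all algebraic quotients of $\Gamma$, and hence all multiplicities, are finite. So $\mu$ in Theorem \ref{theo: uniqueness} is arbitrary, and (ii) holds without any bound on $\rank(H)$.

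In every other case some $\CC$-embedding problem has multiplicity exactly $\kappa^*$. In the three cases of \eqref{eq: kappa star}, take $\alpha\colon G\onto H$ to be
\[
\mathbb Z/2\mathbb Z\onto1,\qquad\Ga\rtimes\Gm\onto\Gm,\qquad\Gm\onto1
\]
respectively, with $\Gm$ acting on $\Ga$ by scalars. The multiplicity is infinite. This is clear in the first case and follows from Lemmas \ref{lemma: cocycles} and \ref{lemma: torus} in the others. So it equals $\kappa^*$ by Theorem \ref{theo: free multiplicities}.

Let $(\phi_i)_{i\in I}$ be a maximal independent family of solutions, and let $I^+$ be $I$ with one element added. Then $G^{(I)}$ has rank $\kappa^*$, and $G^{(I^+)}\simeq G^{(I)}$ satisfies $d(G^{(I^+)})\leq\kappa$. By maximality, $(G^{(I^+)}\onto G^{(I)},\ \phi_I)$ has no solution. Thus $\rank(H)=\kappa^*$ cannot be allowed in Theorem \ref{theo: main} (ii) or in Corollary \ref{cor: Gaschuetz}.
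\end{ex}

\begin{ex}
Let $k=\mathbb C$, $\kappa=\aleph_0$, and let $\CC$ be the formation of diagonalizable groups. The free pro-$\CC$-group on a countably infinite set has character group $\bigoplus_{\aleph_0}\mathbb C^\times$ (\cite[Example 2.25]{Wib20}). It has a quotient $\Gamma$ with the countable character group $\bigoplus_{\aleph_0}(\mathbb Q\oplus\mathbb Q/\mathbb Z)$. Then $d(\Gamma)\leq\aleph_0$, and $\Gamma$ solves all $\CC$-embedding problems (\cite[Example 3.40]{Wib20}), but $\Gamma$ is not free. So one can neither restrict to algebraic $G$ in Theorem \ref{theo: main} (iii) nor omit the multiplicities from (iv).
\end{ex}

\end{document}
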